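\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{os}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title{A short proof of the sharp kernel bounds for parabolic operators with first order degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the two-sided Gaussian estimates of Negro and Spina for the heat kernel of
\[
\mathcal L=\Tr(AD^2)+\frac{v\cdot\nabla}{y}
\]
in $\R^{N+1}_+$, with Neumann or oblique derivative conditions. Both bounds are deduced from the one-dimensional Bessel kernel by splitting off a small multiple of the tangential Laplacian.
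\end{abstract}

\section{Introduction}

This paper concerns the heat kernel of the operator
\begin{equation}\label{general}
\mathcal L=\Tr(AD^2)+\frac{d\cdot\nabla_x+cD_y}{y}
\end{equation}
on $\R^{N+1}_+=\R^N\times(0,\infty)$. The constant real matrix $A$ is symmetric and positive definite, $\gamma=a_{N+1,N+1}$, and $v=(d,c)\in\R^{N+1}$ is subject to
\begin{equation}\label{hyp}
\frac c\gamma+1>0,\qquad\qquad d=0\quad\text{if}\quad c=0.
\end{equation}
The boundary condition, as $y\to0$, is $y^{c/\gamma}\,v\cdot\nabla u\to0$ if $c\ne0$, and $D_yu\to0$ if $c=0$. A shear and a change of time scale reduce $\mathcal L$ to
\begin{equation}\label{model}
L=\Tr(QD_x^2)+2a\cdot\nabla_xD_y+B,\qquad B=D_{yy}+\frac cyD_y,
\end{equation}
where $c$ now stands for $c/\gamma$.

\medskip
For $a=0$, the case arising in the extension problem of Caffarelli and Silvestre \cite{CS}, the kernel is the product of a Gaussian and of the explicit kernel of $B$, see \cite{MNS1}. For $a\neq0$ the variables do not separate and $L$ is not self-adjoint. Its $L^p$ theory was developed by Metafune, Negro and Spina \cite{MNS2}. Negro and Spina then proved that the kernel of $\mathcal L$ with respect to $y^{c/\gamma}dz$ is bounded above \cite{NS1} and below \cite{NS2} by expressions of the form
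\begin{equation}\label{target}
C\,t^{-\frac{N+1}2}\,
y_1^{-\frac c{2\gamma}}\Big(1\wedge\frac{y_1}{\sqrt t}\Big)^{\frac c{2\gamma}}
y_2^{-\frac c{2\gamma}}\Big(1\wedge\frac{y_2}{\sqrt t}\Big)^{\frac c{2\gamma}}
\exp\Big(-\frac{|z_1-z_2|^2}{kt}\Big).
\end{equation}
Their upper bound uses weighted Gagliardo--Nirenberg inequalities and Davies' perturbation method. Their lower bound follows Nash \cite{Nash,FS}. It needs a weighted Gaussian Poincar\'e inequality \cite{NS3}, gradient estimates derived from the $L^p$ theory, a comparison with a Dirichlet problem and a chaining argument.

\medskip
Estimates of this type can also be approached through Moser iteration and the parabolic Harnack inequality. We refer to \cite{Sturm,LSC} for local forms on spaces with volume doubling and a Poincar\'e inequality, and to \cite{AN,Baadi} for equations with an $A_2$ weight.

\medskip
Our main results are Theorems \ref{upper}, \ref{lower} and \ref{final}. They give both bounds \eqref{target} for all $t>0$ and all $z_1,z_2$, in the whole range \eqref{hyp}, and thus recover \cite[Theorems 7.15 and 7.16]{NS2}. The contribution is the proof, which uses none of the tools just listed and does not assume the upper bound. Besides basic semigroup theory and interior smoothness for elliptic equations with smooth coefficients, we quote only the classical formula for the kernel of $B$. The gradient and complex-time estimates of \cite{NS1,NS2} are not needed, and we do not reprove them.

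\medskip
The idea is as follows. For small $\eps>0$ the operator $L_0=L-\eps\Delta_x$ is again of the form \eqref{model}, and it commutes with $\Delta_x$. Let $P$, $P_0$ and $q$ be the kernels at time $1$ of $L$, $L_0$ and $B$, the first two written as functions of $(x_1-x_2,y_1,y_2)$. Then
\begin{equation}\label{key}
P=g_\eps*_xP_0,\qquad\qquad \int_{\R^N}P_0(x,y_1,y_2)\,dx=q(y_1,y_2),
\end{equation}
where $g_\eps$ is a Gaussian. So $P/q$ is an average of translates of $g_\eps$. In particular $P\le Cq$, and comparison with the functions $e^{\lambda\cdot x}$ supplies the missing decay in $x$. This is the upper bound. Applied to $L_0$, it shows that at least half of the average comes from translations of length at most $C(1+|y_1-y_2|)$. This is the lower bound.

\medskip
Several ingredients have well-known antecedents. The first identity in \eqref{key} is an analytic version of the mixing formula for correlated stochastic volatility models \cite{RT}, in which one splits off a Brownian motion independent of the volatility. Translation invariance in $x$ is exploited in \cite{MNS2} through the Fourier transform; in those terms the second identity concerns the frequency zero. Lemma \ref{comparison} is the usual truncation proof of the maximum principle, compare \cite[Chapter 2]{Ouhabaz}. Exponential weights are taken from Davies \cite{Davies}, and the passage from weighted $L^2$ bounds of a kernel to pointwise ones is as in Grigor'yan \cite{Grigoryan}.

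\medskip
Section \ref{sec L2} constructs the semigroup and the kernel of $L$, and Section \ref{sec shear} reduces $\mathcal L$ to $L$. In Section \ref{sec key} we prove \eqref{key}. Sections \ref{sec upper} and \ref{sec lower} contain the two bounds.

\bigskip
\noindent\textbf{Notation.} Points of $\R^{N+1}_+$ are written $z=(x,y)$, $z_i=(x_i,y_i)$. We take $N\ge1$; for $N=0$ the result is Lemma \ref{bessel}, rescaled. We set $d\mu=y^c\,dx\,dy$ and $L^2_c=L^2(\R^{N+1}_+,\mu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $H^1_c=\{u\in L^2_c:\nabla u\in L^2_c\}$. The spaces $L^2_c(\R_+)$ and $H^1_c(\R_+)$ are defined likewise. The symbols $\wedge,\vee$ denote minimum and maximum, and $f\simeq g$ means that $f/g$ lies between two positive constants. Constants $C,k>0$ depend only on the operator and may change from line to line.

\section{The model operator in $L^2_c$ and its kernel}\label{sec L2}

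We call \eqref{model} a \emph{model operator} if $c>-1$ and the real matrix
\[
M=\begin{pmatrix}Q&a\\ a^t&1\end{pmatrix}
\]
is symmetric and positive definite. As in \cite{NS1,NS2}, where $Q=I$ after a linear change of $x$, the Neumann realization of $L$ is defined by the form
\[
\fa(u,w)=\int_{\R^{N+1}_+}\Big(Q\nabla_xu\cdot\nabla_x\overline w+D_yu\,\big(D_y\overline w+2a\cdot\nabla_x\overline w\big)\Big)\,d\mu,\qquad D(\fa)=H^1_c.
\]
That is, $u\in D(L)$ and $Lu=f\in L^2_c$ mean that $u\in H^1_c$ and $\fa(u,w)=-\langle f,w\rangle$ for all $w\in H^1_c$. Since
\[
\operatorname{Re}\fa(u,u)=\int M\nabla u\cdot\nabla\overline u\,d\mu\simeq\|\nabla u\|^2,\qquad |\fa(u,w)|\le C\|\nabla u\|\,\|\nabla w\|,
\]
the form is densely defined, closed, accretive and sectorial. Hence $L$ and $L^*$ generate semigroups on $L^2_c$ which are analytic and contractive in a sector \cite[Chapter 1]{Ouhabaz}. For $t>0$ they preserve real functions, and from now on all functions are real.

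\begin{lem}\label{comparison}
Let $\lambda\in\R^N$, $m\ge0$, $h(z)=me^{\lambda\cdot x}$ and $\omega=Q\lambda\cdot\lambda$. If $f\in L^2_c$ and $f\le h$, then $e^{tL}f\le e^{\omega t}h$ for $t>0$. In particular, taking $m=0$, the semigroup is positive.
\end{lem}

\begin{proof}
By Euler's formula $e^{t(L-\omega)}f=\lim_n\big(I+\frac tn(\omega-L)\big)^{-n}f$, it suffices to show that $u=(I+s(\omega-L))^{-1}f$ satisfies $u\le h$ for every $s>0$.

Let $w=(u-h)^+$ and $\fb=\fa+\omega\langle\cdot,\cdot\rangle$. On $\{u>h\}$ we have $0\le h\le u$ and $|\nabla h|\le|\lambda|u$. Therefore $w\in H^1_c$, and $hw$, $h\nabla w$ are $\mu$-integrable. So the integral defining $\fb(h,w)$ converges, and
\[
\fb(h,w)=\int h\,(Q\lambda\cdot\nabla_xw+\omega w)\,d\mu=\int Q\lambda\cdot\nabla_x(hw)\,d\mu=0 .
\]
Thus $\fb(u,w)=\fb(u-h,w)=\fb(w,w)\ge0$, and
\[
\|w\|^2=\int(u-h)w\,d\mu\le\langle u-f,w\rangle=-s\,\fb(u,w)\le0.\qedhere
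\]
\end{proof}

\begin{prop}\label{kernel}
For $t>0$ the operator $e^{tL}$ has a kernel $p_L(t,z_1,z_2)\ge0$ with respect to $\mu$, continuous in $(z_1,z_2)$. For all $z_1,z_2\in\R^{N+1}_+$ and $\lambda\in\R^N$,
\begin{gather}
p_L(2t,z_1,z_2)=\int p_L(t,z_1,z)\,p_L(t,z,z_2)\,d\mu(z),\label{CK}\\
\int p_L(t,z_1,z)\,e^{\lambda\cdot(x-x_1)}\,d\mu(z)\le e^{tQ\lambda\cdot\lambda}.\label{moment}
\end{gather}
\end{prop}

\begin{proof}
By analyticity $e^{tL}f\in\bigcap_nD(L^n)$. In the open half-space $L$ is elliptic with smooth coefficients, so $e^{tL}f$ is smooth there. By the closed graph theorem, $e^{tL}:L^2_c\to C^1(K)$ is bounded for each closed ball $K\subset\R^{N+1}_+$. Hence $e^{tL}f(z)=\langle f,k_{t,z}\rangle$ for a locally Lipschitz map $z\mapsto k_{t,z}\in L^2_c$. In the same way $e^{tL^*}f(z)=\langle f,k^*_{t,z}\rangle$. Define the continuous function
\[
p_L(2t,z_1,z_2)=\langle k_{t,z_1},k^*_{t,z_2}\rangle,\qquad t>0.
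\]
Then $p_L(2t,z_1,\cdot)=e^{tL^*}k_{t,z_1}=k_{2t,z_1}$, and likewise $p_L(2t,\cdot,z_2)=k^*_{2t,z_2}$. So $p_L$ is the kernel of the semigroup, and its definition reads as \eqref{CK}. Lemma \ref{comparison} gives $p_L\ge0$. Applied to $f=e^{\lambda\cdot x}\mathbf 1_K$, with compact sets $K$ increasing to $\R^{N+1}_+$, it gives \eqref{moment}.
\end{proof}

The form $\fa$ is invariant under translations in $x$ and homogeneous under dilations. Consequently
\begin{equation}\label{scaling}
p_L(t,z_1,z_2)=t^{-\frac{N+1+c}2}\,P\Big(\frac{x_1-x_2}{\sqrt t},\frac{y_1}{\sqrt t},\frac{y_2}{\sqrt t}\Big),
\end{equation}
where $P(x,y_1,y_2)=p_L\big(1,(x,y_1),(0,y_2)\big)$.

One more symmetry spares us a separate study of $L^*$. The linear map $\sigma(x,y)=(2ya-x,y)$ is an involution preserving $\mu$, and
\[
\nabla_x(u\circ\sigma)=-(\nabla_xu)\circ\sigma,\qquad D_y(u\circ\sigma)=(D_yu+2a\cdot\nabla_xu)\circ\sigma .
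\]
Hence $\fa(u\circ\sigma,w\circ\sigma)=\fa(w,u)$. So composition with $\sigma$ conjugates $L$ to $L^*$, that is,
\begin{equation}\label{reflection}
p_L(t,z_1,z_2)=p_L(t,\sigma z_2,\sigma z_1).
\end{equation}

\section{Reduction to the model operator}\label{sec shear}

We recall from \cite[Section 3]{NS2} how the operator \eqref{general} is realized under \eqref{hyp}. Let $J(x,y)=(x-\frac yc\,d,\,y)$ if $c\ne0$, and $J=I$ if $c=0$. The map $Tu=u\circ J$ is unitary on $L^2_{c/\gamma}$. Moreover $Jv=(0,c)$, and the last diagonal entry of $JAJ^t$ is $\gamma$. By the chain rule,
\[
T^{-1}(v\cdot\nabla)T=cD_y,\qquad T^{-1}\mathcal LT=\Tr(JAJ^tD^2)+\frac cyD_y=\gamma L,
\]
where $L$ is the model operator with $M=\gamma^{-1}JAJ^t$ and with $c/\gamma$ in place of $c$. The boundary condition for $\mathcal L$ becomes the Neumann condition for $L$, and the realization of $\mathcal L$ in $L^2_{c/\gamma}$ is $\gamma TLT^{-1}$. Its kernel with respect to $y^{c/\gamma}dz$ is
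\begin{equation}\label{transfer}
p_{\mathcal L}(t,z_1,z_2)=p_L(\gamma t,Jz_1,Jz_2).
\end{equation}
Until Theorem \ref{final} we deal only with model operators.

\section{The Bessel kernel and the tangential factorization}\label{sec key}

Let $B$ be the non-positive self-adjoint operator in $L^2_c(\R_+)$ associated with the form $\int_0^\infty u'w'\,y^cdy$ on $H^1_c(\R_+)$. For $c>-1$ the kernel of $e^{B}$ with respect to $y^cdy$ is given by the classical formula
\begin{equation}\label{q}
q(y_1,y_2)=\frac12\,(y_1y_2)^{-\nu}\,I_\nu\Big(\frac{y_1y_2}2\Big)\,e^{-\frac{y_1^2+y_2^2}4},\qquad \nu=\frac{c-1}2 .
\end{equation}
The modified Bessel function satisfies $I_\nu(s)\simeq s^\nu(1\vee s)^{-\nu-\frac12}e^s$ for $s>0$. Both facts can be found in \cite[Section 2.2]{MNS1}. We set
\[
\rho(y)=(1\vee y)^{-\frac c2}=y^{-\frac c2}(1\wedge y)^{\frac c2}.
\]

\begin{lem}\label{bessel}
For $y_1,y_2>0$ and $i,j\in\{1,2\}$,
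\[
C^{-1}\rho(y_i)\rho(y_j)\,e^{-|y_1-y_2|^2}\le q(y_1,y_2)\le C\rho(y_i)\rho(y_j)\,e^{-\frac{|y_1-y_2|^2}8}.
\]
\end{lem}

\begin{proof}
Let $\delta=|y_1-y_2|$. By \eqref{q}, $q(y_1,y_2)\simeq\rho(\sqrt{y_1y_2})^2e^{-\delta^2/4}$. Since $|\sqrt{y_1y_2}-y_i|\le\delta$, the quotient $\rho(\sqrt{y_1y_2})/\rho(y_i)$ and its inverse are at most $(1+\delta)^{|c|/2}$. These factors are absorbed by the exponential.
\end{proof}

We now prove the two identities \eqref{key}. Let $g_\eps(x)=(4\pi\eps)^{-N/2}e^{-|x|^2/(4\eps)}$.

\begin{prop}\label{factor}
Let $L$ be a model operator. Fix $\eps>0$ so small that replacing $Q$ by $Q-\eps I$ gives another model operator $L_0$, and let $P_0$ be its kernel as in \eqref{scaling}. Then, for almost every $(x,y_1,y_2)$,
\[
P(x,y_1,y_2)=\int_{\R^N}g_\eps(x-x')\,P_0(x',y_1,y_2)\,dx' .
\]
\end{prop}

\begin{proof}
The analytic semigroup $e^{t\eps\Delta_x}$ acts on $L^2_c$ by convolution in $x$ with $g_{t\eps}$. It commutes with $e^{sL_0}$, because translations in $x$ do. Thus, for $f\in L^2_c$ and $t>0$, the function $u(t)=e^{t\eps\Delta_x}e^{tL_0}f$ belongs to $D(\Delta_x)\cap D(L_0)$ and satisfies $u'=\eps\Delta_xu+L_0u$. The forms of $L$ and $L_0$ differ by $\eps\langle\nabla_xu,\nabla_xw\rangle$, so $u(t)\in D(L)$ and $u'=Lu$. As $u(t)\to f$ for $t\to0$, we get $u(t)=e^{tL}f$. Take $t=1$.
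\end{proof}

\begin{prop}\label{marginal}
For every model operator and almost every $(y_1,y_2)$,
\[
\int_{\R^N}P(x,y_1,y_2)\,dx=q(y_1,y_2).
\]
\end{prop}

\begin{proof}
We test the semigroup on functions which vary slowly in $x$. Fix $0\le\varphi,\chi\in C_c^\infty(0,\infty)$, and for $R\ge1$ put
\[
\psi_R(x)=(\pi R^2)^{-\frac N4}e^{-\frac{|x|^2}{2R^2}},\qquad u(t)=\psi_R\otimes e^{tB}\varphi .
\]
In $L^2(\R^N)$ the function $\psi_R$ has norm $1$, while $\nabla\psi_R$ and $D^2\psi_R$ have norm $O(1/R)$. In $\fa(u(t),w)$, $w\in H^1_c$, integrate by parts in $x$ and use the definition of $B$ for almost every fixed $x$. This shows that $u(t)\in D(L)$ and
\[
Lu-u'=\Tr(QD^2\psi_R)\otimes e^{tB}\varphi+2(a\cdot\nabla\psi_R)\otimes D_ye^{tB}\varphi .
\]
By the spectral theorem, $e^{tB}\varphi$ is bounded in $H^1_c(\R_+)$ for $t\ge0$. Hence Duhamel's formula gives
\[
\|e^Lu(0)-u(1)\|\le\int_0^1\|Lu-u'\|\,dt=O(1/R).
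\]
Pair $e^Lu(0)-u(1)$ with $\psi_R\otimes\chi$. Since $\int\psi_R(x+x')\psi_R(x')\,dx'=e^{-|x|^2/(4R^2)}$, we obtain
\[
\iint\Big(\int_{\R^N}P(x,y_1,y_2)\,e^{-\frac{|x|^2}{4R^2}}dx-q(y_1,y_2)\Big)\chi(y_1)\varphi(y_2)\,(y_1y_2)^c\,dy_1dy_2=O(1/R).
\]
Let $R\to\infty$, using monotone convergence. The claim follows because $\varphi$ and $\chi$ are arbitrary.
\end{proof}

\begin{cor}\label{domination}
$P(x,y_1,y_2)\le(4\pi\eps)^{-N/2}\,q(y_1,y_2)$ for all $x\in\R^N$, $y_1,y_2>0$.
\end{cor}

\begin{proof}
Proposition \ref{factor}, together with Proposition \ref{marginal} for $L_0$, gives this almost everywhere. Both sides are continuous.
\end{proof}

\section{Kernel upper bounds}\label{sec upper}

Corollary \ref{domination} provides the weights and the decay in $y$, and \eqref{moment} provides the decay in $x$. The Cauchy--Schwarz inequality combines the two.

\begin{teo}\label{upper}
For every model operator $L$ there are $C,k>0$ such that, for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$,
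\[
p_L(t,z_1,z_2)\le C\,t^{-\frac{N+1+c}2}\rho\Big(\frac{y_1}{\sqrt t}\Big)\rho\Big(\frac{y_2}{\sqrt t}\Big)\exp\Big(-\frac{|z_1-z_2|^2}{kt}\Big).
\]
\end{teo}

\begin{proof}
By \eqref{scaling} we may take $t=2$. For $\zeta=(\lambda,\eta)\in\R^N\times\R$ set
\[
E(z_1,\zeta)=\int p_L(1,z_1,z)^2\,e^{\zeta\cdot(z-z_1)}\,d\mu(z).
\]
Corollary \ref{domination}, Lemma \ref{bessel} with $i=j=1$, and the inequality $\eta s-s^2/8\le2\eta^2$ give
\[
p_L(1,z_1,z)\,e^{\eta(y-y_1)}\le C\rho(y_1)^2e^{2\eta^2}.
\]
Using this for one factor $p_L$ and \eqref{moment} for the other, we get
\[
E(z_1,\zeta)\le C\rho(y_1)^2\,e^{2\eta^2+Q\lambda\cdot\lambda}.
\]
By \eqref{reflection} and the substitution $z\mapsto\sigma z$,
\[
\int p_L(1,z,z_2)^2\,e^{\zeta\cdot(z_2-z)}\,d\mu(z)=E(\sigma z_2,-\sigma^t\zeta),
\]
and the last coordinate of $\sigma z_2$ is $y_2$. The Cauchy--Schwarz inequality in \eqref{CK} now yields, for some $K>0$,
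\[
p_L(2,z_1,z_2)^2\,e^{\zeta\cdot(z_2-z_1)}\le E(z_1,\zeta)\,E(\sigma z_2,-\sigma^t\zeta)\le C\rho(y_1)^2\rho(y_2)^2e^{K|\zeta|^2}.
\]
Choose $\zeta=(z_2-z_1)/(2K)$.
\end{proof}

\section{Kernel lower bounds}\label{sec lower}

The lower bound for $L$ follows from the upper bound for $L_0$.

\begin{teo}\label{lower}
For every model operator $L$ there are $C,k>0$ such that, for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$,
\[
p_L(t,z_1,z_2)\ge C\,t^{-\frac{N+1+c}2}\rho\Big(\frac{y_1}{\sqrt t}\Big)\rho\Big(\frac{y_2}{\sqrt t}\Big)\exp\Big(-\frac{|z_1-z_2|^2}{kt}\Big).
\]
\end{teo}

\begin{proof}
By \eqref{scaling} and continuity, it is enough to bound $P$ from below almost everywhere. Let $\eps$, $L_0$, $P_0$ be as in Proposition \ref{factor}, and let $\delta=|y_1-y_2|$. By Theorem \ref{upper} for $L_0$ and by Lemma \ref{bessel}, there are $k_0>0$ and $C_0\ge1$ such that, for all $R>0$,
\[
\int_{|x'|>R}P_0(x',y_1,y_2)\,dx'\le C\rho(y_1)\rho(y_2)\,e^{-R^2/k_0}\le C_0\,e^{\delta^2-R^2/k_0}\,q(y_1,y_2).
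\]
Choose $R^2=k_0\big(\delta^2+\log(2C_0)\big)$, so that the right-hand side equals $q(y_1,y_2)/2$. By Proposition \ref{marginal} for $L_0$,
\[
\int_{|x'|\le R}P_0(x',y_1,y_2)\,dx'\ge\frac12\,q(y_1,y_2).
\]
For $|x'|\le R$ we have $|x-x'|^2\le2|x|^2+2R^2$. Proposition \ref{factor} and Lemma \ref{bessel} therefore give
\begin{align*}
P(x,y_1,y_2)&\ge\frac12\,(4\pi\eps)^{-\frac N2}\,e^{-\frac{|x|^2+R^2}{2\eps}}\,q(y_1,y_2)\\
&\ge C\rho(y_1)\rho(y_2)\exp\Big(-\frac{|x|^2}{2\eps}-\Big(1+\frac{k_0}{2\eps}\Big)\delta^2\Big).\qedhere
\end{align*}
\end{proof}

\begin{os}
Let $V(z,r)=\mu\big(\{|x'-x|<r\}\times[y,y+r)\big)$. Since $c>-1$, we have $V(z,r)\simeq r^{N+1}(y\vee r)^c$. The factor in front of the exponential in Theorems \ref{upper} and \ref{lower} is thus comparable to $V(z_1,\sqrt t)^{-1/2}V(z_2,\sqrt t)^{-1/2}$, which is the form used in \cite[Theorem 7.15]{NS2}.
\end{os}

It remains to return to the operator \eqref{general}.

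\begin{teo}\label{final}
Let $A$ be real, symmetric and positive definite, let $\gamma=a_{N+1,N+1}$, and let $v=(d,c)$ satisfy \eqref{hyp}. Then $\mathcal L=\Tr(AD^2)+y^{-1}v\cdot\nabla$, with the oblique derivative condition if $c\neq0$ and the Neumann condition if $c=0$, generates a contractive analytic semigroup in $L^2_{c/\gamma}$. For $t>0$ the operator $e^{t\mathcal L}$ has a continuous kernel $p_{\mathcal L}$ with respect to $y^{c/\gamma}dz$. There are $C_1,C_2,k_1,k_2>0$ such that, for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$,
\[
C_1\,W(t,y_1,y_2)\,e^{-\frac{|z_1-z_2|^2}{k_1t}}\le p_{\mathcal L}(t,z_1,z_2)\le C_2\,W(t,y_1,y_2)\,e^{-\frac{|z_1-z_2|^2}{k_2t}},
\]
where
\[
W(t,y_1,y_2)=t^{-\frac{N+1}2}\,
y_1^{-\frac c{2\gamma}}\Big(1\wedge\frac{y_1}{\sqrt t}\Big)^{\frac c{2\gamma}}
y_2^{-\frac c{2\gamma}}\Big(1\wedge\frac{y_2}{\sqrt t}\Big)^{\frac c{2\gamma}}.
\]
\end{teo}

\begin{proof}
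Generation and the existence of the kernel were shown in Sections \ref{sec L2} and \ref{sec shear}. Apply Theorems \ref{upper} and \ref{lower}, with $c/\gamma$ in place of $c$, to the right-hand side of \eqref{transfer}. Since $J$ does not change $y$, the factor in front of the exponential is a constant times $W(\gamma t,y_1,y_2)\simeq W(t,y_1,y_2)$. Since $J$ is linear and invertible, $|Jz_1-Jz_2|\simeq|z_1-z_2|$.
\end{proof}

\end{document}
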